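# Ultra-light scalar protecting the 3+1 neutrino scheme without level crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** An eV-scale sterile neutrino with percent-level mixing thermalizes in the early universe, in conflict with the bounds on $N_{\rm eff}$ and on the sum of neutrino masses. A Yukawa coupling to ultra-light dark matter can prevent this, but existing controlled treatments reach only scalar masses $m_\phi\sim10^{-14}$ eV. Moreover, the oscillating field drives the sterile mass through a level crossing. We propose a renormalizable coupling that adds a positive term to the sterile mass *squared*. No crossing then occurs, and the sterile yield falls as the inverse cube of the induced mass instead of its inverse. We prove an upper bound on the yield from the four-flavor density matrix equation, including the oscillating stage of the scalar. For suitable couplings it gives $\delta N_{\rm eff}<10^{-3}$, and a contribution below 2 meV to the mass sum, for every $m_\phi$ from $10^{-19}$ to $10^{-9}$ eV. Above $10^{-16}$ eV we take the condensate to carry a charge. For a circular orbit in field space the bound has no upper limit on $m_\phi$.

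## I. Introduction

Three mixed neutrinos account for almost all oscillation data. The short baseline anomalies [1] have motivated a fourth, sterile state $\nu_s$ with a mass near 1 eV. KATRIN and MicroBooNE have recently excluded much of the parameter space favored by these anomalies [2], and the search continues at smaller mixing.

A signal in these searches would conflict with standard cosmology. Oscillations and collisions thermalize $\nu_s$ before neutrino decoupling [3]. The data disfavor a thermalized eV-scale state, although they allow a sufficiently suppressed population [4]. Proposed remedies include self-interactions of $\nu_s$ [5] and a gauge coupling to asymmetric dark matter [6].

Another remedy is a scalar background that makes $\nu_s$ heavy at early times [7, 8]. Zhao [7] used a non-renormalizable coupling $\phi^2\nu_s\nu_s$, with $m_\phi\lesssim10^{-16}$ eV and an induced mass of order keV. Farzan [9] used the renormalizable coupling $\phi\nu_s\nu_s$ and estimated $\delta N_{\rm eff}\lesssim0.01$ for $m_\phi<5\times10^{-17}$ eV. Cline [10] showed for $m_\phi\lesssim10^{-14}$ eV that the yield is inversely proportional to the induced mass. For heavier scalars he integrated a rate equation, which does not follow coherent conversion. Hellmann and Päs [11] solved the two-flavor kinetic equations up to $10^{-14}$ eV and regard heavier scalars as ineffective.

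The difficulty is the oscillating stage. A mass linear in $\phi$ changes sign, and the active and sterile levels then cross. Huang *et al.* [12] pointed this out and avoided it by returning to the non-renormalizable coupling. An oscillating mass can also excite parametric resonances [13].

In this letter we couple a complex scalar to $\nu_s$ and a new massless singlet. The same operator has been used for *active* neutrinos to generate refractive masses [14]. In the sterile sector it removes the crossing. It also extends the range of $m_\phi$ by five orders of magnitude beyond Refs. [10, 11] and by seven beyond Ref. [9]. In section II we present the model, prove a bound on the sterile abundance and evaluate it. Section III concerns KATRIN and PTOLEMY, and section IV is a summary.

## II. The model

### A. The coupling and the effective mixing

We take neutrinos to be Dirac particles, with $\nu_L=(\nu_e,\nu_\mu,\nu_\tau,\nu_s)_L$ and four right-handed singlets $\nu_R$. We add a complex scalar $\Phi$ and one more singlet $\chi_R$:

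$$-\mathcal L\supset m_\phi^2|\Phi|^2+\left(\bar\nu_LM\nu_R+\lambda\,\Phi\,\bar\nu_{sL}\chi_R+{\rm H.c.}\right).\tag{1}$$

We impose lepton number and a global $U(1)$ under which only $\Phi$ and $\chi_R$ are charged. Together with gauge invariance, these symmetries make $\lambda$ the only Yukawa coupling of $\Phi$ and keep $\chi$ massless. They also make $\Phi$ stable if it is lighter than every massive neutrino.

In a homogeneous classical background the mass matrix is the $4\times5$ matrix $\mathcal M=(M,\lambda\Phi e_s)$, where $e_s$ is the sterile unit vector. With $n_R=(\nu_R,\chi_R)$, the negative helicity modes obey

$$i\dot\nu_L=(p+V)\nu_L+\mathcal Mn_R,\qquad i\dot n_R=-p\,n_R+\mathcal M^\dagger\nu_L .$$

For relativistic neutrinos $n_R=\mathcal M^\dagger\nu_L/2p$, so flavor evolves with

$$\mathcal H=\frac{1}{2p}\left(MM^\dagger+A^2e_se_s^\dagger-W\right),\qquad A\equiv\lambda|\Phi|,\qquad W\equiv-2pV.\tag{2}$$

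The new term is non-negative, independent of the phase of $\Phi$, and equal for neutrinos and antineutrinos. The field $\chi_R$ supplies no additional level, because its particle has positive helicity.

We split $MM^\dagger$ into active and sterile blocks and choose constants $m_s^2>0$ and $b$ such that

$$MM^\dagger=\begin{pmatrix}\mu_{aa}&\mu\\ \mu^\dagger&\mu_{ss}\end{pmatrix},\qquad \mu_{ss}-\mu_{aa}\ge m_s^2,\qquad\|\mu\|\le b .$$

We assume $\beta\equiv b/m_s^2\le1/6$. If the light masses are at most $m_l$ and $\sin^2\theta=1-|U_{s4}|^2$, we may take $m_s^2=m_4^2\cos2\theta-m_l^2$ and $b=(m_4^2\sin2\theta+m_l^2)/2$. The assumption thus means $\sin^22\theta\lesssim0.1$, shared in any way among the three flavors.

For numbers we use the benchmark of Ref. [9], $m_4^2=3\ {\rm eV}^2$ and $\sin^2\theta=0.02$, with $m_l=0.1$ eV. This gives

$$m_s^2=2.87\ {\rm eV}^2,\qquad b=0.425\ {\rm eV}^2,\qquad\beta=0.148 .$$

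We describe the plasma in the usual approximation of vanishing lepton asymmetry and constant $g_*=10.75$. The neutrino temperature is $T$, the momentum is $p=yT$, and the expansion rate is $H=1/2t=hT^2$ with $h=4.458\times10^{-28}\ {\rm eV}^{-1}$.

The thermal potential [15] makes $W$ diagonal, with active entries $c_\alpha G_F^2y^2T^6$. Here $c_e\simeq160$ and $c_{\mu,\tau}\simeq45$. We use only

$$W_\alpha\ge w\equiv c_VG_F^2y^2T^6,\qquad c_V=44 .$$

The difference of the diagonal blocks of $2p\mathcal H$ is then a positive $3\times3$ matrix,

$$D\equiv\mu_{ss}+A^2-\mu_{aa}+W\ \ge\ d\equiv m_s^2+A^2+w .\tag{3}$$

We define $\Delta=d/2p$ and $\vartheta=b/d\le\beta$. By eigenvalue interlacing, the heaviest level always lies at least $\Delta$ above the other three.

The heaviest eigenvector is $u_*\propto(z_*,1)$, where

$$(D+\mu^\dagger z_*)\,z_*=\mu .$$

The number $\mu^\dagger z_*$ is $2p$ times the excess of the top eigenvalue over $\mathcal H_{ss}$, so it is non-negative. Therefore $\|z_*\|\le\vartheta$. The effective mixing falls as $A^{-2}$, and its upper bound never exceeds the vacuum one.

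### B. A bound on the sterile neutrino production

At fixed $y$ we use the kinetic equation [16] in its standard relaxation form,

$$\dot\varrho=-i[\mathcal H,\varrho]-\tfrac12\{\Gamma,\varrho-f\},\qquad \varrho(t_0)=f\,(1-e_se_s^\dagger),\qquad f=\frac1{e^y+1}.\tag{4}$$

The collision matrix $\Gamma\ge0$ acts on the active flavors. Its flavor structure and time dependence are otherwise arbitrary.

Fix an integer $N\ge10$. Suppose that at each time there is a rate $\Omega\ge3/t$ with two properties:

**(i)** $A^2$ continues analytically to the disc $|t'-t|\le\tau\equiv1/(8\Omega)$, and there $|A^2(t')-A^2(t)|\le\frac13[m_s^2+A^2(t)]$.

**(ii)** $\Delta\ge50N\Omega$.

Define

$$E(t)=\Big(1+\frac{1.1}N\Big)\left[\vartheta(t_0)+\Big(\int_{t_0}^t\|\Gamma\|\,\vartheta^2\,dt'\Big)^{1/2}\right]+2^{-N}b\int_{t_0}^t\frac{dt'}p .\tag{5}$$

We claim that the excess population, the population of the heavy level and the depletion of each active flavor satisfy

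$$\frac{{\rm tr}\,\varrho}f-3\le E^2,\qquad \frac{u_*^\dagger\varrho u_*}f\le\Big(E+\frac{1.1\,\vartheta}N\Big)^2,\qquad 1-\frac{\varrho_{\alpha\alpha}}f\le\Big[E+\Big(1+\frac{1.1}N\Big)\vartheta\Big]^2.\tag{6}$$

The first part of $E$ contains the familiar freeze-in integral. The last term covers all non-adiabatic transitions, including parametric resonances. The proof has three steps.

**Collisions.** Equation (4) is solved by $\varrho=f(1-\psi\psi^\dagger)$, where

$$\dot\psi=-i\mathcal H\psi-\tfrac12\Gamma\psi,\qquad\psi(t_0)=e_s .$$

Let $u(t)$ be any smooth unit vector. Put $\alpha=u^\dagger\psi$, $\psi_\perp=\psi-\alpha u$ and $r=(1-uu^\dagger)(\dot u+i\mathcal Hu)$. Define

$$L=1-\|\psi\|^2=\int\psi^\dagger\Gamma\psi\,dt,\qquad Y=1-|\alpha|^2=L+\|\psi_\perp\|^2,\qquad I=\int u^\dagger\Gamma u\,dt .$$

Since $u^\dagger(\dot u+i\mathcal Hu)$ is imaginary,

$$\dot Y={\rm Re}\,(\alpha^*u^\dagger\Gamma\psi)-2\,{\rm Re}\,(\alpha^*r^\dagger\psi_\perp).$$

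We integrate, use $|\alpha|\le1$, and apply the Cauchy–Schwarz inequality to the first term. With $\bar Y$ the maximum of $Y$ up to time $t$, this gives

$$\bar Y\le Y(t_0)+\sqrt{IL}+2\sqrt{\bar Y}\int\|r\|\,dt .$$

Both $L$ and $Y(t_0)$ are at most $\bar Y$. Hence

$$\sqrt{Y}\le\sqrt{Y(t_0)}+\sqrt I+2\int\|r\|\,dt .\tag{7}$$

**An almost exact collisionless solution.** Take $u\propto(z,1)$. The vector $(\partial_t+i\mathcal H)(z,1)$ equals a multiple of $(z,1)$ plus $-i(\mathcal R,0)/2p$, where

$$\mathcal R=Dz+(\mu^\dagger z)z+2ip\dot z-\mu .$$

Thus $\|r\|\le\|\mathcal R\|/2p$. We make $\mathcal R$ small by an iteration of the kind used in exponential adiabatic estimates [17]:

$$z_0=0,\qquad z_{n+1}=D^{-1}\left[\mu-(\mu^\dagger z_n)z_n-2ip\dot z_n\right],\qquad z\equiv z_N .$$

Fix a real time $t$, at which $d$, $\vartheta$ and $\Omega$ are evaluated. Since $\tau\le t/24$, the power laws $p\propto t^{-1/2}$ and $W\propto t^{-3}$ give $|p(t')|\le1.022\,p(t)$ and ${\rm Re}\,W_\alpha(t')\ge\frac23W_\alpha(t)$ on the disc. With (i), the Hermitian part of $D(t')$ is at least $2d/3$. It follows that $\|D(t')^{-1}\|\le3/(2d)$.

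Let $\delta_n=z_n-z_{n-1}$, and let $S_n$ be the concentric disc of radius $\tau[1-(n-1)/N]$. We show by induction that

$$\sup_{S_n}\|\delta_n\|\le3\vartheta\,2^{-n},\qquad1\le n\le N.\tag{8}$$

This holds for $\delta_1=D^{-1}\mu$. If it holds up to $n$, then $\|z_n\|$ and $\|z_{n-1}\|$ are at most $3\vartheta$ on $S_n$. Now

$$-D\,\delta_{n+1}=(\mu^\dagger z_n)z_n-(\mu^\dagger z_{n-1})z_{n-1}+2ip\,\dot\delta_n .$$

On $S_{n+1}$, Cauchy's estimate bounds the right-hand side by

$$\Big(6\vartheta^2d+2.044\,\frac{pN}\tau\Big)\sup_{S_n}\|\delta_n\|\ \le\ \Big(\frac d6+\frac d6\Big)\sup_{S_n}\|\delta_n\| ,$$

where we used $\vartheta\le1/6$ and (ii). Multiplying by $3/(2d)$ gives a factor $1/2$, which proves Eq. (8). For $n=N$ the same right-hand side is $\mathcal R$, so at the real point $t$

$$\|\mathcal R\|\le b\,2^{-N}.\tag{9}$$

**Comparison with the heavy level.** The radius of $S_n$ is at least $\tau/n$. Cauchy's estimate and Eq. (8) therefore give

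$$\|\dot z(t)\|\le\frac{3\vartheta}\tau\sum_nn\,2^{-n}\le\frac{6\vartheta}\tau ,$$

so that $2p\|\dot z\|/d\le0.96\,\vartheta/N$. Subtracting the equation for $z_*$ from the definition of $\mathcal R$,

$$z-z_*=D^{-1}\left[\mathcal R-2ip\dot z-(\mu^\dagger z)z+(\mu^\dagger z_*)z_*\right].$$

The last two terms contribute at most $4\vartheta^2\|z-z_*\|\le\|z-z_*\|/9$. Hence

$$\|z-z_*\|\le\frac98\,\vartheta\Big(2^{-N}+\frac{0.96}N\Big)\le\frac{1.1\,\vartheta}N,\qquad\|z\|\le\Big(1+\frac{1.1}N\Big)\vartheta .\tag{10}$$

We have $Y(t_0)\le\|z(t_0)\|^2$ and $u^\dagger\Gamma u\le\|\Gamma\|\|z\|^2$. Equations (7), (9) and (10) then give $Y\le E^2$. The three claims follow:

- The first holds because ${\rm tr}\,\varrho/f-3=L\le Y$.
- The second holds because $u^\dagger\varrho u=fY$, $0\le\varrho\le f$, and $u_*$ lies within $\|z-z_*\|$ of the line spanned by $u$.
- The third holds because $1-\varrho_{\alpha\alpha}/f=|\psi_\alpha|^2$ and $|\psi_\alpha|\le\|z\|+\|\psi_\perp\|$.

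This proves Eq. (6).

### C. The scalar background

The scalar obeys $\ddot\Phi+(3/2t)\dot\Phi+m_\phi^2\Phi=0$. We first show that every solution satisfies (i) whenever

$$\Omega\ge\max\left\{m_\phi,\ 3/t,\ \lambda|\dot\Phi|/B\right\},\qquad B\equiv\sqrt{m_s^2+A^2}.\tag{11}$$

Let $K$ be the maximum of $\lambda|\dot\Phi(t')|/(\Omega B)$ on the disc. Then $\lambda|\Phi(t')-\Phi(t)|\le KB/8$. On the disc $|3/2t'|\le0.522\,\Omega$, so the field equation gives

$$K\le1+\tfrac18\left(0.522K+1+K/8\right).$$

Hence $K/8\le0.154$. The continuation of $A^2$ is $\lambda^2\Phi(t')\Phi(t'^*)^*$. It differs from $A^2(t)$ by at most $(2\times0.154+0.154^2)B^2<B^2/3$, as required.

Put $x=m_\phi t=(T_1/T)^2$, where $T_1=\sqrt{m_\phi/2h}$. By the Hankel integral [18], the general solution is

$$\Phi=c_+\varphi^*+c_-\varphi,\qquad\varphi=x^{-3/4}e^{ix}g(x),\qquad g(x)=\int_0^\infty\frac{e^{-s}s^{-1/4}}{\Gamma(3/4)}\Big(1+\frac{is}{2x}\Big)^{-1/4}ds .$$

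We need three properties of $g$.

- For real $x$, $|g|\le1$.
- For $x\ge1$, $|g|^2\ge0.9$. This follows from ${\rm Re}\,(1+iv)^{-1/4}\ge1-5v^2/32$, which gives ${\rm Re}\,g\ge1-105/(2048x^2)$.
- For $|\arg x|\le0.042$, $|g'/g|\le0.26/|x|$. Differentiation multiplies the integrand by a factor of modulus at most $1.001/(4|x|)$, while the phase of the integrand stays within an interval of length $0.404$.

In particular, $|\varphi|$ decreases with $x$, and $|\varphi'/\varphi|\le1+1.1/x$.

If $\Phi$ is all of the dark matter, its late energy density is $\rho_\Phi=\kappa T^3$ with $\kappa=2.06$ eV. This fixes $|c_+|^2+|c_-|^2=\kappa T_1^3/2m_\phi^2$.

We take $N=90$ and $0.1\le y\le15$. We follow the evolution from $T_0=100$ MeV, the starting point used in Ref. [11], down to $T_f=100$ eV. Condition (ii) reads $\Delta\ge4500\,\Omega$. The inequality $d\ge2m_s\sqrt w$ gives, for all $y$ and $T$,

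$$\Delta\,t\ge\sqrt{c_V}\,m_sG_F/2h>1.4\times10^5 .\tag{12}$$

Variation on the Hubble time scale therefore always satisfies (ii). We consider three kinds of orbit.

**(a) Misalignment, $10^{-19}\le m_\phi/{\rm eV}\le10^{-16}$.** The field starts at rest, so $\Phi=\Phi_0\,j(x)$ with $j=\Gamma(5/4)(2/x)^{1/4}J_{1/4}(x)$. It passes through zero repeatedly. We choose $\lambda|\Phi_0|=250$ eV, which corresponds to

$$\lambda\simeq8\times10^{-23}\,(m_\phi/10^{-16}\,{\rm eV})^{1/4}.$$

The field equation gives $j^2+j'^2\le1$, and the power series gives $j\ge0.8$ for $x\le1$.

For $T\ge T_1$ we thus have $A\ge A_0=200$ eV, and $\Omega=3/t$ satisfies Eq. (11). For $T\le T_1\le0.335$ MeV we may take $\Omega=148\,m_\phi<1.5\times10^{-14}$ eV, while $\Delta\ge m_s^2/(2yT_1)>2.8\times10^{-7}$ eV. Condition (ii) holds in both ranges.

**(b) Elliptic orbits, $10^{-16}\le m_\phi/{\rm eV}\le10^{-9}$.** A charged condensate, such as the Affleck–Dine mechanism produces [19], moves on a shrinking ellipse. Its axis ratio is

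$$k=\frac{|c_+|+|c_-|}{\big||c_+|-|c_-|\big|}.$$

We treat the charge as an initial condition. From $|\Phi|\ge\big||c_+|-|c_-|\big|\,|\varphi|$ and the properties of $g$,

$$A^2\ge m_s^2\,\frac{\min(T,T_1)^3}{T_*^3},\qquad T_*^3=\frac{(1+k^2)\,m_s^2\,m_\phi^2}{0.9\,\kappa\,\lambda^2},\qquad\frac{|\dot\Phi|}{|\Phi|}\le k\Big(m_\phi+\frac{1.1}t\Big).\tag{13}$$

We allow any $k\le2$ and any relative phase of $c_\pm$, and choose $\lambda=1.5\times10^{-6}\,m_\phi/{\rm eV}$. We may then use $T_*=15.1$ keV and $\Omega=2m_\phi+3/t$.

For $T\ge T_1$ we have $A\ge A_0=176$ eV and $\Omega\le5/t$, so Eq. (12) implies (ii). For $T\le T_1$, minimizing over $T$ gives

$$\Delta\ge\frac{m_s^2\,(1+T^3/T_*^3)}{2yT}\ge\frac{0.94\,m_s^2}{yT_*}>1.19\times10^{-5}\ {\rm eV}.$$

Hence $4500\,\Omega/\Delta<0.76+0.10$, and (ii) holds again.

**(c) Circular orbits, $m_\phi\ge10^{-9}$ eV.** For $c_-=0$, the function $A^2\propto x^{-3/2}g(x)g(x^*)^*$ does not oscillate. On the disc $|t'-t|\le t/24$ its logarithm changes by at most $2.02\ln(24/23)<0.09$. Conditions (i) and (ii) therefore hold with $\Omega=3/t$ for *every* $m_\phi$. We choose $\lambda=10^{-7}m_\phi/{\rm eV}$, for which Eq. (13) holds with $T_*=68$ keV.

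Unlike case (b), this is a special initial condition. We make no claim that the result survives a small ellipticity when $m_\phi$ is comparable to $\Delta$.

### D. The bounds on $N_{\rm eff}$ and on the sum of masses

We use $\|\Gamma\|\le\gamma G_F^2pT^4$ with $\gamma=1.33$, which bounds the rate adopted in Ref. [10]. Then $\|\Gamma\|\,dt\le\gamma G_F^2yT^2|dT|/h$.

For $T\ge T_1$ we insert $d\ge A_0^2+w$ and integrate over $\sqrt w$. This range is empty in case (c). For $T\le T_1$ we insert $d\ge m_s^2(1+T^3/T_*^3)$ in cases (b) and (c). In case (a) we insert $d\ge m_s^2$, which gives the same result with $T_*=T_1$. Altogether,

$$\int\|\Gamma\|\vartheta^2dt\le\frac{\pi\gamma G_F}{12\sqrt{c_V}\,h}\frac{b^2}{A_0^3}+\frac{\gamma G_F^2}{3h}\,y\,\beta^2T_*^3 .$$

The energy-weighted mean of $y$ is $4.11$, and the number-weighted mean is smaller. With either weight, the average of this integral is at most

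$$\mathcal J=\frac{1380}{\rm eV}\,\frac{b^2}{A_0^3}+0.56\,\beta^2\Big(\frac{T_*}{\rm MeV}\Big)^3.\tag{14}$$

The other terms in Eq. (5) are small. In all three cases $\vartheta(t_0)<2\times10^{-5}$. Also, $\int dt/p\le1/(3hyT_f^3)$, so the last term is below $3\times10^{-6}$.

Modes outside $0.1\le y\le15$ carry a fraction below $2.3\times10^{-4}$ of the energy and $1.4\times10^{-4}$ of the number. We count them as fully populated. Since $\delta N_{\rm eff}$ is the energy-weighted average of ${\rm tr}\,\varrho/f-3$,

$$\delta N_{\rm eff}\le\left(1.013\sqrt{\mathcal J}+2.4\times10^{-5}\right)^2+2.3\times10^{-4}.\tag{15}$$

| Orbit | $m_\phi$ (eV) | Coupling | $\mathcal J$ below | $\delta N_{\rm eff}$ below |
|---|---|---|---|---|
| (a) misaligned | $10^{-19}$ to $10^{-16}$ | $A(0)=250$ eV | $5.0\times10^{-4}$ | $8\times10^{-4}$ |
| (b) elliptic, $k\le2$ | $10^{-16}$ to $10^{-9}$ | $\lambda=1.5\times10^{-6}\,m_\phi/$eV | $4.6\times10^{-5}$ | $3\times10^{-4}$ |
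| (c) circular | $\ge10^{-9}$ | $\lambda=10^{-7}\,m_\phi/$eV | $4\times10^{-6}$ | $3\times10^{-4}$ |

The first term of Eq. (14) displays the inverse cube law. For the couplings of Refs. [7, 9], a frozen sterile mass $M_s$ and an active–sterile mass entry $m_D$ give $b=m_DM_s$ and $d\simeq M_s^2+w$. The same integral is then $(1380/{\rm eV})\,m_D^2/M_s$, which is the scaling found in Ref. [10].

With identical inputs, reducing this term to $0.01$ requires $M_s\simeq8$ keV in those models and $A_0\simeq30$ eV in ours. The value of 40 eV quoted in Ref. [9] came from rescaling the mixing angle at fixed mass splitting, and is not comparable.

We turn to the sum of masses. At $T_f$ we have $A^2<0.04\ {\rm eV}^2$ in all cases. In case (a) this follows from $|j|\le0.861\,x^{-3/4}$. The lower limit on $m_\phi$ in the table enters only here and reflects our choice of $T_f$.

Let $(z_v,1)$ be the vacuum $\nu_4$ direction. Subtracting the equations for $z_*$ and $z_v$, as in the derivation of Eq. (10), gives

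$$\|z_*-z_v\|\le\frac{18}{17}\,\beta\,\frac{A^2+\|W\|}{m_s^2}<2.2\times10^{-3}.$$

We combine this with the second inequality of Eq. (6). The number of $\nu_4$ at $T_f$, relative to one standard species, satisfies

$$F_4<(0.0227+0.0019+0.0022)^2+1.4\times10^{-4}<10^{-3}.\tag{16}$$

Afterwards the level splitting grows and the amplitude of $A$ decays, so we identify $F_4$ with the relic abundance. Its contribution to the mass sum is $m_4F_4<2$ meV.

Nucleosynthesis is also sensitive to the $\nu_e$ spectrum. By the third inequality of Eq. (6), no mode with $0.1\le y\le15$ is ever depleted by more than 4%, even when $\Phi$ passes through zero. In case (b) the depletion stays below $2\times10^{-4}$ for all $T\ge50$ keV. At a level crossing, by contrast, adiabatic conversion can be complete.

### E. Stability of the background

The bounds above are proved for Eqs. (2) and (4) with a free classical scalar. The following order-of-magnitude checks, for $T\le T_0$, concern the validity of that description.

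*Radiative corrections.* As in Ref. [9], we assume that the quadratically divergent contribution to $m_\phi^2$ is cancelled. We also take the tree-level quartic and Higgs portal couplings to be negligible. The finite correction $\lambda m_4/4\pi$ is far below $m_\phi$. The field-dependent correction $\lambda^2A^2/8\pi^2$ is largest for the heavy scalars of case (b). There it is about $0.1\,m_\phi^2$ at $T_0$ and falls as $T^3$.

*Back-reaction.* The thermal mass squared is about $\lambda^2T^2\varrho_{ss}/(24f)$. It stays below a percent of $\max(m_\phi^2,H^2)$.

*Expansion and kinematics.* The kinetic energy of a charged condensate is largest, relative to radiation, at $T_0$ and $m_\phi=10^{-16}$ eV. It is then about 10% and decreases as $T^2$. Throughout, $A\lesssim0.03\,T$, so the relativistic expansion applies.

*Other processes.* Right-handed states are produced only through helicity flips, which are suppressed by $({\rm mass}/2p)^2$. Decays $\nu\to\chi\Phi$ and incoherent scattering on the condensate are much slower than the expansion above $T_f$ if $\lambda\lesssim10^{-13}$. This covers cases (a) and (b), and case (c) up to $m_\phi\sim10^{-6}$ eV.

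## III. Prospects for KATRIN and PTOLEMY

The local dark matter density is about $3\times10^{-6}\ {\rm eV}^4$. For the couplings in the table it gives $A^2\lesssim10^{-13}\ {\rm eV}^2$. Laboratory experiments therefore see an ordinary 3+1 spectrum with no measurable time dependence, and the limits of Ref. [2] apply unchanged.

Ref. [9] proposed a characteristic signature: a kink in the beta spectrum without the corresponding $\nu_4$ capture peak at PTOLEMY [20]. Equation (16) makes it quantitative over the wider mass range. Apart from differences in gravitational clustering, the peak is below $10^{-3}$ of its thermal height.

The present model also conserves lepton number. An observation of neutrinoless double beta decay would rule out Eq. (1) as it stands, and would distinguish it from the Majorana scenario of Ref. [9].

## IV. Summary

We have coupled ultra-light dark matter to the sterile neutrino and a massless singlet, so that it raises the sterile mass squared. The heavy level then never crosses the light ones, and the collisional yield falls as the inverse cube of the induced mass.

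Within the relaxation form of the four-flavor kinetic equation, we proved a bound that covers both collisions and the oscillating stage of the scalar. For the benchmark of Ref. [9] it gives $\delta N_{\rm eff}<10^{-3}$ and a $\nu_4$ contribution below 2 meV to the mass sum, for $10^{-19}\le m_\phi/{\rm eV}\le10^{-9}$. Circular orbits allow still heavier scalars.

The model requires Dirac neutrinos, one additional singlet and, for $m_\phi>10^{-16}$ eV, a charged condensate. It addresses the cosmological bounds only and does not ease the tensions among laboratory experiments.
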